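\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{problem}[theo]{Problem}

\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[A short proof for Waring's problem over function fields]{A short proof of the asymptotic in Waring's problem over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sawin's asymptotic formula for sums of $k$th powers in the function field of a curve over a finite field. The singular loci that govern the minor arcs are controlled by applying a derivation and a field automorphism to a single divisor. This replaces the residue duality, stratification and tangent space calculations of earlier proofs. The argument covers every genus and every characteristic $p>k$, and the number of variables it requires does not depend on $p$.
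\end{abstract}

\maketitle

\section{Introduction}

Hardy and Littlewood proved that, once $s$ is large in terms of $k$, the number of ways to write a large integer $n$ as a sum of $s$ $k$th powers of natural numbers is
\[ (1+o(1))\,\frac{\Gamma(1+1/k)^s}{\Gamma(s/k)}\, n^{s/k-1}\prod_p \ell_p(n), \]
where $\ell_p(n)$ is the density of $p$-adic solutions. The sharp form of Vinogradov's mean value theorem \cite{BDG} allows $s$ of size about $k^2$; see \cite{Bourgain}.

Here we consider the same question over a function field. Let $C$ be a smooth, projective, geometrically irreducible curve of genus $g$ over a finite field $\Fq$ of characteristic $p$. For a line bundle $L$ of degree $e\geq 0$ on $C$ and $f\in H^0(C,L^k)$, put
\[ N_L(f)=\#\{\mathbf a\in H^0(C,L)^s \mid a_1^k+\dots+a_s^k=f\}. \]
At a closed point $v$ with local ring $\mathcal O_v$ and uniformizer $\pi_v$, a local generator of $L$ lets us view $f$ as an element of $\mathcal O_v$. The density
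\begin{equation}\label{local-density}
\ell_v(f)=\lim_{m\to\infty}\frac{\#\{\mathbf b\in(\mathcal O_v/\pi_v^m)^s\mid b_1^k+\dots+b_s^k\equiv f \bmod \pi_v^m\}}{q^{m(s-1)\deg v}}
\end{equation}
does not depend on the generator.

\begin{problem}
For which $s$ is it true that, as $e\to\infty$ and uniformly in $L$ and $f$,
\begin{equation}\label{asymptotic}
N_L(f)=(1+o(1))\,q^{e(s-k)+(s-1)(1-g)}\prod_v\ell_v(f)\,?
\end{equation}
\end{problem}

Waring's problem for polynomials of degree at most $e$ in $\Fq[T]$ is the case $C=\mathbb P^1$, $L=\mathcal O(e\infty)$, with local generator $T^e$ at infinity and $1$ elsewhere. It was studied by Kubota \cite{Kubota} and by Yamagishi \cite{Yamagishi}, who needed about $2k^2$ variables when $k<p$.

Sawin \cite{Sawin} showed that linearly many variables suffice if $q$ is large. His condition involves the convex hull $\Delta_{k,p}$ of the pairs $(i,j)$ of nonnegative integers with $\gcd(i,j,p)=1$ and $j\equiv(k-1)i \bmod p$. With the convention $\sup\emptyset=0$, write
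\[ \gamma_{k,p}=\sup\Bigl\{\gamma>0 \Bigm| \Bigl(1,\frac{k-2}{2}\Bigr)\in\gamma\Delta_{k,p}\Bigr\},\qquad \lambda=\frac{\log(k+1)}{\log q}. \]

\begin{theo}[{Sawin \cite[Theorems 1.2 and 1.4]{Sawin}}]\label{sawin}
Suppose that $2\leq k<p$, that $q>(k+1)^{2(k-1)}$, and that
\begin{equation}\label{s-condition}
s>\max\left(\frac{2(k-\gamma-2\lambda)}{1-\gamma-2\lambda},\ \frac{2k}{1-2(k-1)\lambda}\right)
\end{equation}
with $\gamma=\gamma_{k,p}$. Then \eqref{asymptotic} holds.
\end{theo}

The purpose of this paper is to give a simpler proof of this theorem. The proof gives somewhat more, since it replaces $\gamma_{k,p}$ by its lower bound $\frac{k-2}{2k-2}$.

\begin{theo}\label{main}
Suppose that $2\leq k<p$, that $q>(k+1)^{2(k-1)}$, and that \eqref{s-condition} holds with $\gamma=\frac{k-2}{2k-2}$. The last condition says exactly that
\[ \theta_1=\frac{s/2-k}{k-1}-s\lambda \qquad\text{and}\qquad \theta_2=(s-2)\Bigl(\frac{k}{4k-4}-\lambda\Bigr)-(k-1) \]
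are positive. Then $1\ll\prod_v\ell_v(f)\ll1$, and
\[ N_L(f)=\bigl(1+O(q^{-\min(\theta_1,\theta_2)e})\bigr)\,q^{e(s-k)+(s-1)(1-g)}\prod_v\ell_v(f). \]
The implied constants depend only on $q,g,k,s$.
\end{theo}

The power saving is at least that of \cite[Theorem 4.14]{Sawin}. For large $q$ the hypothesis becomes $s>4k-6+4/k$, in every characteristic $p>k$. Theorem \ref{sawin} approaches this range as $p\to\infty$, but asks for about $8k$ variables when $p=2k-3$.

Hase-Liu \cite{HLWaring} has reached the range $s>2k$ when $C=\mathbb P^1$, $k\geq3$, $p>(k-1)^2$ and $q$ is large, by adding a count of parameters and intersection theory to Sawin's tangent space calculation. That result neither contains Theorem \ref{sawin} nor is contained in Theorem \ref{main}.

As in \cite[Theorem 1.5]{Sawin}, a case of Manin's conjecture follows.

\begin{cor}\label{manin}
Assume the hypotheses of Theorem \ref{main}, and let $X\subset\mathbb P^{s-1}$ be the hypersurface $x_1^k+\dots+x_s^k=0$. The number of morphisms $C\to X$ of degree $e$ is
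\[ (1+o(1))\,\frac{\#\Pic^0(C)}{q-1}\,q^{e(s-k)+(s-1)(1-g)}\prod_v(1-q^{-\deg v})\frac{\#X(\mathbb F_{q^{\deg v}})}{q^{(s-2)\deg v}}. \]
\end{cor}

\subsection{Outline of proof}

The circle method expresses $N_L(f)$ through exponential sums with phase $a\mapsto\alpha(a^k)$, where $\alpha$ is a linear form on $H^0(C,L^k)$. Following Pugin \cite{Pugin} and Sawin, we bound these sums by a theorem of Katz, which saves a factor $q^{h/2}$ when the singular locus of the phase has codimension $h$. The difficulty is to describe the $\alpha$ for which $h$ is small. Proposition \ref{structure} says that if $h\leq\frac{ke}{2k-2}-O(1)$, then $\alpha$ factors through $(k-1)B$ for a divisor $B$ of degree at most $h+g$. There are $O(q^{kh})$ such forms, and Parseval's identity disposes of all the others.

To prove the proposition, take the generic point $a$ of a largest component of the singular locus. Then $\alpha$ factors through $(k-1)\operatorname{div}(a)$, and we shrink this divisor to a minimal divisor $Z$ through which $\alpha$ still factors. About $e-h$ zeros of $a$ are algebraically independent. Differentiating with respect to one of them shows that its multiplicity in $Z$ is divisible by $p$. Moving it by a field automorphism then shows that this multiplicity is zero. So $Z$ is supported on the remaining zeros, of which there are about $h$.

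That differentiation constrains the multiplicities of moving zeros modulo $p$ is Sawin's idea \cite[Lemma 4.7]{Sawin}. He starts from a divisor supplied by Dirichlet approximation, and therefore has to follow the zeros of $a$ together with those of a second section, constructed by Serre duality. Choosing $Z$ inside $(k-1)\operatorname{div}(a)$ makes both of these constructions unnecessary. It also removes the stratification by joint multiplicities and the analysis of tangent spaces in symmetric powers of $C$. The automorphism takes the place of the optimization over $\Delta_{k,p}$, and $k=2$ needs no separate treatment.

Several other ingredients come from earlier work. The invariant $d(\phi)$ of \S\ref{s-major}, the combination of two theorems of Katz in Lemma \ref{katz}, and the use of Parseval's identity are from \cite{Sawin}. Lemma \ref{rigid} rests on the uniqueness argument of \cite[Lemma 13]{HLGenus}. Linear forms are counted according to $h$ in \cite{HLWaring}. In \cite{HLBirch}, as here, the singular series is bounded by the same estimate as the minor arcs, so that no sums modulo prime powers have to be evaluated. No result of these four papers is assumed below.

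\section{Preliminaries}

Throughout, $2\leq k<p$ and $F=\overline{\mathbb F}_q$. We fix a nontrivial character $\psi\colon\Fq\to\mathbb C^\times$. Implied constants depend only on $q,g,k,s$ unless indicated otherwise.

\subsection{Curves and fields}

We identify effective divisors with finite closed subschemes. Let $M$ be a line bundle on $C$, or on its base change to a larger field. By Riemann--Roch, if $\deg M\geq 2g$ then $H^1(M)=0$, $\dim H^0(M)=\deg M+1-g$, and $M$ has no base points. In particular,
\begin{equation}\label{onto}
H^0(C,M)\to H^0(Z,M)\ \text{ is surjective if }\ \deg Z\leq\deg M-2g.
\end{equation}
There are $O(q^d)$ effective divisors of degree at most $d$ on $C$, since a line bundle of degree $d\geq0$ has at most $q^{d+1}$ sections and $\#\Pic^0(C)\leq(1+\sqrt q)^{2g}$.

We also need a standard fact about fields \cite[VIII, \S\S4--5]{Lang}. If $K$ is finitely generated of transcendence degree $r$ over the perfect field $F$, then the space $\Omega^1_{K/F}$ of differentials has dimension $r$, and any $r$ elements whose differentials form a basis are algebraically independent over $F$.

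\subsection{Exponential sums}

By the \emph{singular locus} of a homogeneous polynomial in $n$ variables over $\Fq$ we mean the common zero set in $F^n$ of its partial derivatives.

\begin{lemma}[Katz]\label{katz}
Let $P\in\Fq[x_1,\dots,x_n]$ be homogeneous of degree $k$, with singular locus of codimension $h$. Then
\[ \Bigl|q^{-n}\sum_{x\in\Fq^n}\psi(P(x))\Bigr|\leq 3(k+1)^nq^{-h/2}. \]
\end{lemma}

\begin{proof}
We may assume $P\neq0$. Let $S_m$ be the sum of $\psi(\operatorname{Tr}_{\mathbb F_{q^m}/\Fq}P(x))$ over $x\in\mathbb F_{q^m}^n$. We use two results.
\begin{enumerate}
\item \cite[Theorem 4(1)]{Katz1999}, applied to affine space: for $p\nmid k$ we have $S_m=O_{n,k}(q^{m(n+1+\delta)/2})$, where $\delta\geq-1$ is the dimension of the singular set of the projective scheme $\{P=0\}\subset\mathbb P^{n-1}$.
\item \cite[Theorem 10]{Katz2001}: $\sum_i\dim H^i_c(\mathbb A^n_F,\mathcal L_{\psi(P)})\leq3(k+1)^n$.
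\end{enumerate}
By Euler's identity, $\delta=n-h-1$. By (2) and the trace formula, $S_m=\sum_jc_j\omega_j^m$ for distinct $\omega_j\in\mathbb C^\times$ and nonzero integers $c_j$ with $\sum_j|c_j|\leq3(k+1)^n$. By (1), the rational function $\sum_mS_mz^m$ has no pole in $|z|<q^{h/2-n}$. Hence $|\omega_j|\leq q^{n-h/2}$ for all $j$, and we take $m=1$.
\end{proof}

\subsection{The constant $\gamma_{k,p}$}

The next lemma serves only to compare Theorems \ref{sawin} and \ref{main}; see also \cite[Lemmas 2.4 and 2.5]{Sawin}.

\begin{lemma}\label{gamma}
We have $\frac{k-2}{2k-2}\leq\gamma_{k,p}\leq\frac{k-2}{k-1}$.
\end{lemma}

\begin{proof}
Each pair $(i,j)$ in the definition of $\Delta_{k,p}$ has $i,j\geq1$, and has $j\geq k-1$ if $i=1$. So $(k-2)i+j\geq2k-3$ on $\Delta_{k,p}$, which gives $\gamma_{k,p}\leq\frac{3(k-2)}{4k-6}\leq\frac{k-2}{k-1}$. The lower bound is trivial for $k=2$. For $k\geq3$, the point $\frac{2k-2}{k-2}\bigl(1,\frac{k-2}{2}\bigr)$ lies on the segment from $(1,k-1)$ to $(p+1,k-1)$, hence in $\Delta_{k,p}$.
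\end{proof}

\section{The circle method and the major arcs}\label{s-major}

From now on we assume the hypotheses of Theorem \ref{main}. Note that $\theta_1>0$ forces $s>2k$. Put $V=H^0(C,L)$ and $W=H^0(C,L^k)$, and for $\alpha\in W^\vee$ put
\[ S(\alpha)=\frac1{\#V}\sum_{a\in V}\psi(\alpha(a^k)). \]
We assume $e>2g$, except in Lemmas \ref{tail} and \ref{series}, where $e$ plays no role. Then $\dim V=e+1-g$ and $\dim W=ke+1-g$, so orthogonality of characters gives
\begin{equation}\label{circle}
N_L(f)=q^{e(s-k)+(s-1)(1-g)}\sum_{\alpha\in W^\vee}S(\alpha)^s\psi(-\alpha(f)).
\end{equation}

For an effective divisor $Z$ on $C$, let $\cF(Z)=H^0(Z,L^k)^\vee$. If $Z\leq Z'$ then $\cF(Z)\subseteq\cF(Z')$. The union $\cF$ of these spaces plays the role of $\mathbb Q/\mathbb Z$. By the Chinese remainder theorem, each $\phi\in\cF$ lies in $\cF(Z)$ for a least divisor $Z=\sum_vm_vv$, which we call its \emph{denominator}. Set
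\[ d(\phi)=\sum_v\Bigl\lceil\frac{m_v}{k-1}\Bigr\rceil\deg v. \]
This is the least degree of an effective divisor $B$ with $\phi\in\cF((k-1)B)$. Each $B$ accounts for $q^{(k-1)\deg B}$ elements of $\cF$, so
\begin{equation}\label{count}
\#\{\phi\in\cF\mid d(\phi)\leq d\}\ll q^{kd}.
\end{equation}
To $\phi\in\cF(Z)$ we attach the linear form $\alpha_\phi(w)=\phi(w|_Z)$ on $W$ and the sum
\[ G(\phi)=q^{-\deg Z}\sum_{a\in H^0(Z,L)}\psi(\phi(a^k)). \]
Neither changes when $Z$ is enlarged.

\begin{lemma}\label{tail}
For $y\geq0$ we have $\displaystyle\sum_{(k-1)d(\phi)\geq y}|G(\phi)|^s\ll q^{-\theta_1y}$.
\end{lemma}

\begin{proof}
Let $Z$ be the denominator of $\phi$, and let $d=d(\phi)$. Trivializing $L$ on $Z$, regard $\phi$ as a linear form on the ring $A=H^0(Z,\mathcal O_Z)$. As $Z$ is least, $\phi$ kills no nonzero ideal, so the pairing $(a,b)\mapsto\phi(ab)$ is perfect. The derivative of $\phi(a^k)$ in the direction $b$ is $k\phi(a^{k-1}b)$. Hence the singular locus of $a\mapsto\phi(a^k)$ is $\{a\in A\otimes F\mid a^{k-1}=0\}$, a linear space of codimension $d$. Since $\dim A\leq(k-1)d$, Lemma \ref{katz} gives
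\[ |G(\phi)|^s\ll q^{s(k-1)\lambda d-sd/2}=q^{-kd-\theta_1(k-1)d}. \]
Now sum over $d$ using \eqref{count}.
\end{proof}

In particular, the series
\[ \mathfrak S(f)=\sum_{\phi\in\cF}G(\phi)^s\psi(-\alpha_\phi(f)) \]
converges absolutely and is $O(1)$.

\begin{lemma}\label{series}
The limits $\ell_v(f)$ exist, and $\mathfrak S(f)=\prod_v\ell_v(f)\gg1$.
\end{lemma}

\begin{proof}
Write $\ell_{v,m}$ for the quotient in \eqref{local-density}. For $Z=\sum_vm_vv$, orthogonality and the Chinese remainder theorem give
\[ \sum_{\phi\in\cF(Z)}G(\phi)^s\psi(-\alpha_\phi(f))=\prod_v\ell_{v,m_v}. \]
By absolute convergence we may let $m_v\to\infty$ for $v$ in a finite set, and then enlarge the set. This proves that the limits exist and that their product is $\mathfrak S(f)$.

It also shows that $\ell_v(f)-1$ is the part of $\mathfrak S(f)$ coming from those $\phi$ whose denominator is a positive multiple of $v$. Such $\phi$ have $d(\phi)\geq\deg v$. By Lemma \ref{tail} there is therefore $d_0=O(1)$ with $\sum_{\deg v>d_0}|\ell_v(f)-1|\leq\frac12$, and so $\prod_{\deg v>d_0}\ell_v(f)\geq\frac12$.

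Let $v$ be one of the $O(1)$ remaining points, and put $Q=q^{\deg v}$. We have $Q>(k+1)^{2(k-1)}>(k-1)^4$. Nontrivial Gauss sums of degree $k$ over $\mathbb F_Q$ have absolute value at most $(k-1)\sqrt Q$, so each element of $\mathbb F_Q$ is a sum of four $k$th powers in at least $Q^3-(k-1)^4Q^2>0$ ways. As $s\geq5$, the congruence $\sum_ib_i^k\equiv f\bmod\pi_v$ has a solution with $b_s=1$. By Hensel's lemma it has $Q^{(m-1)(s-1)}$ lifts modulo $\pi_v^m$. Thus $\ell_v(f)\geq Q^{1-s}\gg1$.
\end{proof}

The \emph{major arcs} are the set $\mathfrak M=\{\alpha_\phi\mid(k-1)d(\phi)\leq e-2g\}\subseteq W^\vee$.

\begin{lemma}\label{major}
We have $\displaystyle\sum_{\alpha\in\mathfrak M}S(\alpha)^s\psi(-\alpha(f))=\mathfrak S(f)+O(q^{-\theta_1e})$.
\end{lemma}

\begin{proof}
If $(k-1)d(\phi)\leq e-2g$, the denominator of $\phi$ has degree at most $e-2g$, so $S(\alpha_\phi)=G(\phi)$ by \eqref{onto} for $L$. Any two such $\phi$ lie in a common $\cF(Z)$ with $\deg Z\leq2(e-2g)\leq ke-2g$, and $\phi\mapsto\alpha_\phi$ is injective on $\cF(Z)$ by \eqref{onto} for $L^k$. So the sum over $\mathfrak M$ is the part of $\mathfrak S(f)$ with $(k-1)d(\phi)\leq e-2g$. Lemma \ref{tail} bounds the rest.
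\end{proof}

\section{Minor arcs via a generic point of the singular locus}\label{s-minor}

For $\alpha\in W^\vee$, the singular locus of $a\mapsto\alpha(a^k)$ is
\[ \Sing_\alpha=\{a\in V\otimes F\mid\alpha(a^{k-1}b)=0\text{ for all }b\in V\}. \]
Write $h(\alpha)$ for its codimension. Lemma \ref{katz} gives
\begin{equation}\label{pointwise}
|S(\alpha)|\ll q^{\lambda e-h(\alpha)/2}.
\end{equation}

Fix $\alpha$. For a field $K\supseteq\Fq$, extend $\alpha$ linearly to $W_K=W\otimes K=H^0(C_K,L^k)$. For an effective divisor $Z$ on $C_K$, let $W_K(-Z)$ be the space of sections vanishing on $Z$. We say that $\alpha$ \emph{factors through} $Z$ if it kills $W_K(-Z)$. This condition is unaffected by enlarging $K$. We call $Z$ \emph{minimal} if $\alpha$ factors through $Z$ but through no effective $Z'<Z$. A minimal divisor need not have the least possible degree.

\begin{lemma}\label{rigid}
Let $Z$ be a minimal divisor on $C_K$, and let $\sigma$ be an automorphism of $K$ over $\Fq$. If $\deg\max(Z,\sigma Z)\leq ke-2g$, then $\sigma Z=Z$.
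\end{lemma}

\begin{proof}
Since $\alpha$ is defined over $\Fq$, it also factors through $\sigma Z$. Put $Z_+=\max(Z,\sigma Z)$ and $Z_-=\min(Z,\sigma Z)$. The sequence
\[ 0\to L^k(-Z_+)\to L^k(-Z)\oplus L^k(-\sigma Z)\to L^k(-Z_-)\to0 \]
is exact and $H^1(L^k(-Z_+))=0$, so $W_K(-Z_-)=W_K(-Z)+W_K(-\sigma Z)$. Hence $\alpha$ factors through $Z_-$, and $Z_-=Z$ by minimality. Thus $Z\leq\sigma Z$, and these divisors have the same degree.
\end{proof}

\begin{prop}\label{structure}
If $h=h(\alpha)\leq\frac{ke}{2k-2}-3g-1$, then $\alpha=\alpha_\phi$ for some $\phi\in\cF$ with $d(\phi)\leq h+g$.
\end{prop}

\begin{proof}
\emph{Step 1: independent zeros.} Let $Y$ be an irreducible component of $\Sing_\alpha$ of dimension $e+1-g-h$. This dimension is positive, since $k\leq2k-2$ gives $h\leq e-3g-1$. The generic point of $Y$ is therefore a nonzero section $a$ of $L$ over the field $\overline{F(Y)}$. Let $D=x_1+\dots+x_e$ be its divisor of zeros. Let $K$ be the field generated over $F$ by the coordinates of the points $x_j$, and let $r$ be its transcendence degree. The line of sections of $L$ vanishing on $D$ is defined over $K$ and contains $a$, so $\dim Y\leq r+1$. Together with the hypothesis on $h$, this gives
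\begin{equation}\label{numerics}
e-r\leq h+g,\qquad r\geq2g,\qquad 2(k-1)(e-r+1)\leq ke-2g.
\end{equation}

Choose $t\in F(C)$ such that $F(C)/F(t)$ is finite and separable. For each $x_j\notin C(F)$ put $t_j=t(x_j)$. Evaluation at $x_j$ identifies $F(C)$ with $F(x_j)$, so $F(x_j)/F(t_j)$ is finite and separable. Also $t-t_j$ is a uniformizer at $x_j$, because the poles and ramification points of $t$ lie in $C(F)$. The fields $F(x_j)$ generate $K$, so the $dt_j$ span $\Omega^1_{K/F}$. Renumber so that $dt_1,\dots,dt_r$ is a basis, and let $\partial_1,\dots,\partial_r$ be the dual derivations of $K/F$. Then $t_1,\dots,t_r$ is a transcendence basis. In particular $x_1,\dots,x_r$ are distinct.

Every section of $L^k$ vanishing on $(k-1)D$ is $a^{k-1}$ times a section of $L$, so $\alpha$ factors through $(k-1)D$. Fix a minimal divisor $Z\leq(k-1)D$, and let $m_i$ be the multiplicity of $x_i$ in $Z$.

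\smallskip
\emph{Step 2: $p\mid m_i$ for all $i\leq r$.} Let $\partial_i$ act on $W_K=W\otimes K$ through the second factor, so that $\alpha(\partial_iw)=\partial_i(\alpha(w))$. In local trivializations of $L$ defined over $\Fq$, this action is given by the derivation $1\otimes\partial_i$ of $\mathcal O_C\otimes K$, which preserves every local ring of $C_K$. By the Leibniz rule, $\partial_i$ lowers the order of vanishing at any point by at most one. For $j\leq r$ we have $\partial_i(t-t_j)=-\delta_{ij}$. Hence $\partial_i$ does not lower the order at $x_j$ if $j\leq r$ and $j\neq i$, and it lowers the order at $x_i$ by exactly one if that order is prime to $p$.

Let $E$ be the sum of the distinct zeros of $a$ other than $x_1,\dots,x_r$. Then
\[ \deg(Z+E)\leq(k-1)e+(e-r)\leq ke-2g, \]
so $L^k(-Z-E)$ has no base points. Choose $w\in W_K(-Z-E)$ vanishing to order exactly $m_i$ at $x_i$. We have $\alpha(w)=0$, and so $\alpha(\partial_iw)=0$. If $p\nmid m_i$, the previous paragraph shows that $\partial_iw$ lies in $W_K(-Z+x_i)$ but not in $W_K(-Z)$. The second space has codimension at most one in the first, so $\alpha$ factors through $Z-x_i$. This contradicts minimality.

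\smallskip
\emph{Step 3: $m_i=0$ for all $i\leq r$.} Reorder $x_1,\dots,x_r$ so that $m_1,\dots,m_u>0$ and $m_{u+1}=\dots=m_r=0$, and put $B=D-x_{u+1}-\dots-x_r$. Then
\begin{equation}\label{B}
Z\leq(k-1)B,\qquad\deg B=e-r+u.
\end{equation}
For $i\leq u$, Step 2 gives $m_i\geq p>k-1$, so $B\geq2x_i$.

Suppose that $u\geq1$. Let $K_0$ be the field generated over $F$ by the $x_j$ with $j\leq r$ and $j\neq u$. Then $t_u$ is transcendental over $K_0$, and $\overline K$ is an algebraic closure of $K_0(t_u)$. So for each $c\in F$ there is an automorphism $\sigma$ of $\overline K$ over $K_0$ with $\sigma t_u=t_u+c$. Since $t(\sigma x_u)=t_u+c$ and $F$ is infinite, we can choose $c$ so that $\sigma x_u$ lies outside the support of $Z$. Then $\sigma Z\neq Z$. On the other hand, $B$ and $\sigma B$ both contain $2x_1+\dots+2x_{u-1}$. By \eqref{B} and \eqref{numerics},
\begin{align*}
\deg\max(Z,\sigma Z)&\leq(k-1)\bigl(2(e-r+u)-2(u-1)\bigr)\\
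&=2(k-1)(e-r+1)\leq ke-2g.
\end{align*}
This contradicts Lemma \ref{rigid}. Hence $u=0$.

\smallskip
\emph{Step 4: descent to $\Fq$.} Now $\deg B=e-r$, so $2\deg Z\leq ke-2g$ by \eqref{B} and \eqref{numerics}. Lemma \ref{rigid} shows that $Z$ is fixed by the automorphism $z\mapsto z^q$ of $\overline K$. So $Z$ is a sum of finite Frobenius orbits, that is, a divisor defined over $\Fq$. Since $\alpha$ kills the kernel of $W\to H^0(Z,L^k)$, we have $\alpha=\alpha_\phi$ for some $\phi\in\cF(Z)$. Summing over geometric points $x$, we find
\[ d(\phi)\leq\sum_x\Bigl\lceil\frac{\operatorname{mult}_xZ}{k-1}\Bigr\rceil\leq\deg B=e-r\leq h+g. \qedhere \]
\end{proof}

\begin{lemma}\label{minor}
We have $\displaystyle\sum_{\alpha\notin\mathfrak M}|S(\alpha)|^s\ll q^{-\theta_1e}+q^{-\theta_2e}$.
\end{lemma}

\begin{proof}
Consider first the $\alpha\notin\mathfrak M$ to which Proposition \ref{structure} applies. By \eqref{count}, there are $O(q^{kh})$ of them with $h(\alpha)=h$. By the definition of $\mathfrak M$, there are none unless $(k-1)(h+g)>e-2g$. Using \eqref{pointwise} and $s>2k$, we see that they contribute
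\[ \ll\sum_{h>\frac{e}{k-1}-3g}q^{kh+s\lambda e-sh/2}\ll q^{-\theta_1e}. \]
For the other $\alpha\notin\mathfrak M$, \eqref{pointwise} gives $|S(\alpha)|\ll q^{-(\frac{k}{4k-4}-\lambda)e}$. We apply this to $s-2$ of the $s$ factors. For the last two, Parseval's identity gives
\[ \sum_{\alpha\in W^\vee}|S(\alpha)|^2=\frac{\#W}{(\#V)^2}\,\#\{(a,b)\in V^2\mid a^k=b^k\}\leq kq^{(k-1)e}. \]
So these $\alpha$ contribute $O(q^{-\theta_2e})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{tail} and \ref{series} give $1\ll\mathfrak S(f)=\prod_v\ell_v(f)\ll1$. For $e>2g$, insert Lemmas \ref{major} and \ref{minor} into \eqref{circle}. For $e\leq2g$ we have $N_L(f)=O(1)$, and the estimate is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sawin}]
The first entry of the maximum in \eqref{s-condition} equals $2+\frac{2(k-1)}{1-\gamma-2\lambda}$. The hypothesis on $q$ says that $2\lambda<\frac1{k-1}$, so this is an increasing function of $\gamma\leq\frac{k-2}{k-1}$. By Lemma \ref{gamma}, the hypotheses of Theorem \ref{sawin} imply those of Theorem \ref{main}.
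\end{proof}

\section{Application to Fermat hypersurfaces}

Corollary \ref{manin} follows by M\"obius inversion, as in \cite[\S5]{Sawin}.

\begin{proof}[Proof of Corollary \ref{manin}]
Let $M_e$ be the number of morphisms $C\to X$ of degree $e$, and put $T_e=\frac1{q-1}\sum_L(N_L(0)-1)$, where $L$ runs over the $\#\Pic^0(C)$ classes of degree $e$. A line bundle with a nonzero solution, taken up to scaling, amounts to an effective divisor $D$ of common zeros and a morphism of degree $e-\deg D$. So $T_e=\sum_{\deg D\leq e}M_{e-\deg D}$, and therefore
\[ M_e=\sum_{\deg D\leq e}\mu(D)\,T_{e-\deg D}, \]
where $\mu$ is the M\"obius function on effective divisors. Since $s-k>1$, the sum $\sum_Dq^{(k-s)\deg D}$ converges. Theorem \ref{main} and dominated convergence now give
\[ \lim_{e\to\infty}\frac{M_e}{q^{e(s-k)}}=\frac{\#\Pic^0(C)}{q-1}\,q^{(s-1)(1-g)}\prod_v(1-q^{(k-s)\deg v})\,\ell_v(0). \]
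Fix $v$ and put $Q=q^{\deg v}$. In \eqref{local-density} with $f=0$, count the solutions $\mathbf b\not\equiv0\bmod\pi_v$ by Hensel's lemma, and divide the others by $\pi_v$. This gives
\[ \ell_v(0)=Q^{1-s}(Q-1)\,\#X(\mathbb F_Q)+Q^{k-s}\ell_v(0), \]
so the factor at $v$ is $(1-Q^{-1})\,\#X(\mathbb F_Q)/Q^{s-2}$.
\end{proof}

\end{document}
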